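\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\lp}{(\!(}
\newcommand{\rp}{)\!)}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator\Ell{W}

\begin{document}

\title[The embedding problem for LC metabelian groups]{The Baumslag--Remeslennikov embedding problem for locally compact metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baumslag and Remeslennikov proved that every finitely generated metabelian group embeds into a finitely presented one. We settle the corresponding problem for locally compact groups, for both closed and open embeddings.

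Every compactly generated metabelian locally compact group is a closed subgroup of a compactly presented one. The embedding can be made open for real and $p$-adic Lie groups, and for all groups after dividing by a compact normal subgroup. We show by examples that this last step cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a locally compact (LC) group that is compactly generated and metabelian. It is {\bf compactly presented} if it has a presentation with a compact set of generators and relators of bounded length; see \cite[Chapter 8]{CH}. For a discrete group this means finitely presented, which $G$ need not be: the lamplighter group is the standard example. However, Baumslag \cite{Ba} and Remeslennikov \cite{Re} independently proved that if $G$ is discrete, then it is a subgroup of a finitely presented metabelian group.

We ask whether this holds for LC groups. Since a subgroup of a discrete group is both closed and open, there are two questions: is $G$ a closed subgroup of a compactly presented metabelian group, and is it an open one? We know of no earlier treatment of either question for non-discrete groups. The answers turn out to be different.

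Write $M=\overline{[G,G]}$ and $Q=G/M$, so that $M$ is a module over $Q$. The classical proof has two steps. First, the Magnus embedding replaces $G$ by a split extension. Next, one inverts suitable polynomials in the generators of $Q$, chosen to act injectively on the module. Neither step is available in general. The first one uses free modules over the group ring of $Q$, which are discrete and ignore the topology of $Q$. For the second one, take $Q=\langle t\rangle$ and the compact module $\prod_\pi\F_p[t]/(\pi)$, where $\pi$ ranges over monic irreducible polynomials other than $t$. No monic polynomial of positive degree with constant term $1$ acts injectively on it.

Our first result avoids both steps.

\begin{thm}[Closed embeddings]\label{closed}
Every compactly generated metabelian LC group $G$ is isomorphic to a closed subgroup of a compactly presented metabelian LC group $H$.

More precisely, let $d=\dim\Hom(G,\R)$. Then $H$ can be chosen to be an extension of $Q\times\Z^d$ by $M^{2^d}$, and to have an open subgroup isomorphic to a closed subgroup of $G^{2^d}$. If $G$ is discrete, totally disconnected, Lie, $p$-adic Lie, or unimodular, then so is $H$.
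\end{thm}

See \S\ref{s-closed}. The group $H$ is obtained by repeating the following operation $d$ times: choose $g\in G$, and form the semidirect product of the fibre product $G\times_QG$ with $\Z$, acting by
\[(a,b)\mapsto (b,\;gbg^{-1}a^{-1}b).\]
The effect on the module is to solve a quadratic equation, instead of inverting a polynomial.

\begin{ex}
For the lamplighter group $\F_p[t^{\pm1}]\rtimes\langle t\rangle$, the construction yields $\F_p[s^{\pm 1},(s^2-s+1)^{-1}]\rtimes\langle s,t\rangle$, where $t=s-1+s^{-1}$. This is a variant of Baumslag's finitely presented group.
\end{ex}

This construction enlarges the neighborhoods of the identity, so it is of no help for open embeddings. These depend on the largest compact normal subgroup $\Ell(G)$ of $G$, which exists by a theorem of Cornulier \cite[Theorem 1.12]{C}. Lie groups are allowed to have infinitely many components.

\begin{thm}[Open embeddings]\label{open}
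Let $G$ be a compactly generated metabelian LC group. Suppose that $\Ell(G)$ is a real Lie group or a $p$-adic Lie group. Then $G$ is isomorphic to an open subgroup of a compactly presented metabelian LC group.
\end{thm}

See \S\ref{s-open}. Here we do invert polynomials. They now have to act by open maps, and we find them using the d\'evissage of locally compact modules from \cite{C}. Since $G/\Ell(G)$ has no nontrivial compact normal subgroup, we deduce the following.

\begin{cor}\label{modcompact}
For every compactly generated metabelian LC group $G$, the quotient $G/\Ell(G)$ is isomorphic to an open subgroup of a compactly presented metabelian LC group.
\end{cor}

Compact presentability is insensitive to compact normal subgroups, so one could expect the passage to $G/\Ell(G)$ to be superfluous. It is not.

\begin{thm}\label{counter}
There is a compactly generated, totally disconnected, metabelian LC group that is not isomorphic to an open subgroup of any compactly presented metabelian LC group. It can be chosen to have a compact open normal subgroup.
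\end{thm}

See \S\ref{s-counter}. In the examples, an element of order $p$ ties the noncompact part of the module to a compact submodule with very few automorphisms. We do not obtain a necessary and sufficient condition on $G$ for the existence of an open embedding.

Let us comment on earlier work. In the discrete case, the embedding theorem has been extended to solvable linear groups by Thomson \cite{Th}, and studied in connection with higher finiteness properties by Groves and Kochloukova \cite{GK}. Embeddings of LC groups into compactly generated ones were studied by Caprace and Cornulier \cite{CC}. Finitely presented metabelian groups were characterized by Bieri and Strebel \cite{BS}, and Cornulier \cite{C} extended their criterion to LC groups. We use this criterion both to prove and to disprove compact presentability.

\section{Basic facts}

\subsection{Pairs and compact presentability}

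Let $Q$ be an LC abelian group. By a {\bf $Q$-module} we mean an LC abelian group with a continuous action of $Q$ by automorphisms. It is then a module over the abstract group ring $\Z[Q]$. If $S$ is a submonoid of $Q$, the module is {\bf compactly generated over $S$} if it is generated, as a group, by the $S$-translates of some compact subset. For a continuous homomorphism $\chi:Q\to\R$, write $Q_\chi=\chi^{-1}([0,\infty))$.

\begin{defn}
A {\bf pair} $(G,M)$ consists of a compactly generated LC group $G$ and a closed abelian normal subgroup $M$ such that $Q=G/M$ is abelian. We call $Q$ the {\bf quotient} of the pair, and view $M$ as a $Q$-module by conjugation, with additive notation.
\end{defn}

\begin{thm}[{\cite[Lemma 6.1 and Theorem 1.13]{C}}; \cite{BS} in the discrete case]\label{criterion}
Let $(G,M)$ be a pair with quotient $Q$. Then $M$ is compactly generated over $Q$. The group $G$ is compactly presented if and only if, for every nonzero continuous homomorphism $\chi:Q\to\R$, the module $M$ is compactly generated over $Q_\chi$ or over $Q_{-\chi}$.
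\end{thm}

Being compactly generated, $Q$ is isomorphic to $\R^a\times\Z^b\times C$ with $C$ compact. So it has a cocompact lattice $\Lambda\simeq\Z^d$, where $d=a+b=\dim\Hom(Q,\R)$. Note that $M$ is compactly generated over $\Lambda$.

\subsection{Structure of modules}

A $Q$-module is {\bf contractable} if some element of $Q$ acts on it as a contracting automorphism. The following is only used in \S\ref{s-open}.

\begin{thm}[Cornulier]\label{devissage}
Let $Q$ be a compactly generated LC abelian group, and let $M$ be a $Q$-module that is compactly generated over $Q$.
\begin{enumerate}
\item $M$ has a largest compact submodule $W$.
\item There is an open submodule $\Omega\supseteq W$ such that $\Omega/W$ is a topological direct sum of submodules $P_1\oplus\dots\oplus P_k\oplus V$, where each $P_j$ is contractable and $V$ is a finite-dimensional real vector space.
\item For each $j$, the closure of the image of $\Z[Q]$ in $\End(P_j)$ is a commutative artinian ring.
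\end{enumerate}
\end{thm}
\begin{proof}
The first assertion is \cite[Corollary 1.7]{C}, and the third is \cite[Theorem 1.10]{C}. For the second, observe that $M/W$ has no nonzero compact submodule, and apply Theorems 1.4 and 1.6 of \cite{C} to it. The remaining summand in the latter theorem (called amorphic there) is a union of compact submodules, so it vanishes.
\end{proof}

\subsection{Triangular relations}

\begin{defn}
A Laurent polynomial in $\Z[x^{\pm1},y^{\pm1}]$ is {\bf triangular} if its Newton polygon is a nondegenerate triangle, and its coefficients at the three vertices are equal to $\pm1$.
\end{defn}

The next lemma is the usual way to check the Bieri--Strebel condition.

\begin{lem}\label{triangle}
Let $(G,M)$ be a pair with quotient $Q$. Let $q_1,\dots,q_d,s_1,\dots,s_d$ be elements generating a cocompact lattice in $Q$. Suppose that for each $i$ there is a triangular Laurent polynomial $F_i$ such that $F_i(q_i,s_i)$ annihilates $M$. Then $G$ is compactly presented.
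\end{lem}
\begin{proof}
Let $\chi:Q\to\R$ be a nonzero continuous homomorphism. It does not vanish on the lattice, so for some $i$ the linear form
\[\ell(m,n)=m\chi(q_i)+n\chi(s_i)\]
is nonzero. On a nondegenerate triangle, a nonzero linear form attains its minimum or its maximum at a single vertex. Replacing $\chi$ by $-\chi$ if necessary, suppose that the minimum of $\ell$ on the Newton polygon of $F_i$ is attained at a single vertex.

Divide $F_i(q_i,s_i)$ by the term corresponding to this vertex. We obtain an element $1-r$ annihilating $M$, where $r\in\Z[Q]$ is supported in $\{\chi\ge\varepsilon\}$ for some $\varepsilon>0$. Let $K$ be a compact subset generating $M$ over $Q$. For $q\in Q$ and $v\in K$ we have $qv=qr^nv$ for all $n\ge0$, and $qr^n\in\Z[Q_\chi]$ for large $n$. Hence $K$ generates $M$ over $Q_\chi$. We conclude by Theorem \ref{criterion}.
\end{proof}

\section{Closed embeddings}\label{s-closed}

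\subsection{An automorphism of the fibre square}

Let $(G,M)$ be a pair with quotient $Q$. The fibre product $G\times_QG$ is the closed subgroup of $G^2$ consisting of those $(a,b)$ with $aM=bM$; higher fibre products are defined likewise. The following classical fact expresses that $M$ is abelian.

\begin{lem}\label{malcev}
The map $(x,y,z)\mapsto xy^{-1}z$ is a homomorphism from $G\times_QG\times_QG$ to $G$.
\end{lem}
\begin{proof}
Let $(x,y,z)$ and $(x',y',z')$ be two elements. Then $x'y'^{-1}$ and $y^{-1}z$ belong to $M$, so they commute. Therefore
\[(xx')(yy')^{-1}(zz')=x(x'y'^{-1})(y^{-1}z)z'=(xy^{-1}z)(x'y'^{-1}z').\qedhere\]
\end{proof}

\begin{lem}\label{sigma}
Let $g\in G$ have image $q\in Q$. Then
\[\sigma(a,b)=(b,\;gbg^{-1}a^{-1}b)\]
defines a topological automorphism of $G\times_QG$. It preserves $M\times M$ and induces the identity on the quotient $Q$. On $M\times M$, it preserves Haar measure and satisfies
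\begin{equation}\label{quadratic}
\sigma^2-(q+1)\sigma+1=0.
\end{equation}
\end{lem}
\begin{proof}
Since $Q$ is abelian, the elements $gbg^{-1}$, $a$, $b$ and $gbg^{-1}a^{-1}b$ all have the same image in $Q$. So $\sigma$ maps $G\times_QG$ into itself and induces the identity on $Q$. By Lemma \ref{malcev}, it is a homomorphism. It is continuous, with continuous inverse
\[(b,c)\mapsto(bc^{-1}gbg^{-1},\;b).\]

On $M\times M$ we have $\sigma(a,b)=(b,(q+1)b-a)$. This is the companion matrix of the polynomial in (\ref{quadratic}), whence the relation. It preserves Haar measure by Fubini's theorem.
\end{proof}

\subsection{Doubling a pair}

\begin{prop}\label{double}
Let $(G,M)$ be a pair with quotient $Q$, and let $q\in Q$. There is a pair $(G',M')$ with quotient $Q\times\langle s\rangle\simeq Q\times\Z$, such that:
\begin{enumerate}
\item $G$ is a closed subgroup of $G'$, and $G'$ has an open subgroup isomorphic to a closed subgroup of $G^2$;
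\item $M'\simeq M\times M$ as a $Q$-module;
\item $s$ preserves the Haar measure of $M'$, and $s^2-qs-s+1$ annihilates $M'$.
\end{enumerate}
\end{prop}
\begin{proof}
Lift $q$ to $g\in G$. Let $G'=(G\times_QG)\rtimes\langle s\rangle$, where $s$ has infinite order and acts by $\sigma$. Embed $G$ diagonally, and set $M'=M\times M$. By Lemma \ref{sigma}, $M'$ is a closed abelian normal subgroup with quotient $Q\times\langle s\rangle$, and the three assertions hold.

It remains to see that $G'$ is compactly generated. Let $K$ be a compact subset generating $M$ over $Q$. The subgroup generated by the diagonal and $K\times\{1\}$ contains $M\times\{1\}$, and hence equals $G\times_QG$. Since $G$ is compactly generated, so is $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Start with the pair $(G_0,M_0)=(G,\overline{[G,G]})$, and let $q_1,\dots,q_d$ be a basis of a cocompact lattice in its quotient $Q$. For $1\le i\le d$, let $(G_i,M_i)$ be obtained from $(G_{i-1},M_{i-1})$ by applying Proposition \ref{double} to $q_i$. Its quotient is $Q_i=Q\times\langle s_1,\dots,s_i\rangle$. Set $H=G_d$; it is metabelian and contains $G$ as a closed subgroup.

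For $j\ge i$, the $Q_i$-module $M_j$ is a direct sum of copies of $M_i$. So $M_d$ is annihilated by $F(q_i,s_i)$ for every $i$, where
\[F(x,y)=y^2-xy-y+1.\]
The Newton polygon of $F$ has vertices $(0,0)$, $(0,2)$, $(1,1)$, with coefficients $1$, $1$, $-1$. Thus $F$ is triangular. The elements $q_i,s_i$ generate a cocompact lattice in $Q_d$, so $H$ is compactly presented by Lemma \ref{triangle}.

By induction, $M_d\simeq M^{2^d}$, and $H$ has an open subgroup isomorphic to a closed subgroup of $G^{2^d}$. This shows that $H$ is discrete, totally disconnected, Lie or $p$-adic Lie whenever $G$ is. Finally, the group in a pair is unimodular if and only if the quotient preserves the Haar measure of the module. This condition passes from $(G_{i-1},M_{i-1})$ to $(G_i,M_i)$ by Proposition \ref{double}.
\end{proof}

\section{Open embeddings}\label{s-open}

\subsection{Polynomials acting by open maps}

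\begin{defn}
A polynomial $f\in\Z[x]$ is {\bf admissible} if it is monic of positive degree and $f(0)=f(1)=1$.
\end{defn}

If $f$ is admissible, then $y-f(x)$ is triangular. Monic polynomials with constant term $1$ are those used in the classical proof \cite{Ba}. The condition $f(1)=1$ will allow us to dispense with the Magnus embedding.

\begin{prop}\label{poly}
Let $(G,M)$ be a pair with quotient $Q$. Suppose that the largest compact submodule $W$ of $M$ is a real or $p$-adic Lie group. Let $q$ be an element of a cocompact lattice $\Lambda\simeq\Z^d$ of $Q$. Then there is an admissible polynomial $f$ such that $f(q):M\to M$ is injective and open.
\end{prop}
\begin{proof}
Keep the notation of Theorem \ref{devissage}, and let $R_j$ be the artinian ring associated with $P_j$. The module $D=M/\Omega$ is discrete, hence finitely generated over the noetherian ring $\Z[\Lambda]$. So it has finitely many associated primes. We form a finite list of elements, lying in various fields:
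\begin{itemize}
\item the image of $q$ in the fraction field of $\Z[\Lambda]/\mathfrak p$, for each associated prime $\mathfrak p$ of $D$;
\item the image of $q$ in each residue field of each $R_j$;
\item the complex eigenvalues of $q$ on $V$.
\end{itemize}
If $f\in\Z[x]$ vanishes at no element of the list, then $f(q)$ is injective on $D$, is a unit of each $R_j$, and is invertible on $V$. In particular it is bijective on $\Omega/W$.

Next, we choose a monic polynomial $h_0\in\Z[x]$ such that $1+uh_0(q)$ is bijective on $W$ for every $u\in\Z[q]$. If $W$ is a real Lie group, its Pontryagin dual is a finitely generated abelian group, so we can choose $h_0$ with $h_0(q)W=0$. If $W$ is a $p$-adic Lie group, it is isomorphic to $\Z_p^n\times E$ with $E$ finite. Set $m=p|E|$. Then $W/mW$ is finite, so we can choose $h_0$ with $h_0(q)W\subseteq mW$. The subgroups $m^nW$ shrink to $\{0\}$, so $1+uh_0(q)$ is inverted by a geometric series.

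Call an element of the list integral if it is a root of a monic polynomial in $\Z[x]$. Let $h$ be a monic multiple of $h_0$ that vanishes at all integral elements of the list, and define
\[f(x)=1+x(x-1)h(x).\]
This polynomial is admissible. It takes the value $1$ at the integral elements of the list, and does not vanish at the other ones since it is monic. So $f(q)$ is injective on $D$ and bijective on both $\Omega/W$ and $W$. Hence it is injective on $M$ and bijective on $\Omega$. As $\Omega$ is $\sigma$-compact, the open mapping theorem shows that $f(q)$ is a topological automorphism of $\Omega$. Since $\Omega$ is open in $M$, the map $f(q):M\to M$ is open.
\end{proof}

\subsection{Extending to an endomorphism of the group}

\begin{lem}\label{endo}
Let $(G,M)$ be a pair with quotient $Q$, let $q\in Q$, and let $f\in\Z[x]$ satisfy $f(1)=1$. There is a continuous endomorphism $\phi$ of $G$ that restricts to $f(q)$ on $M$ and induces the identity on $Q$. If $f(q)$ is injective and open on $M$, then $\phi$ is a topological isomorphism onto an open subgroup of $G$.
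\end{lem}
\begin{proof}
Lift $q$ to $g\in G$. The map $\delta_0(a)=gag^{-1}a^{-1}$ is a continuous $1$-cocycle $G\to M$, whose restriction to $M$ is $q-1$. Write $f(x)=1+(x-1)r(x)$ with $r\in\Z[x]$. Since $Q$ is abelian, $\delta=r(q)\delta_0$ is also a continuous $1$-cocycle. So $\phi(a)=\delta(a)a$ is a continuous endomorphism, and it has the required effect on $M$ and $Q$.

Suppose that $f(q)$ is injective and open. The kernel of $\phi$ is contained in $M$, hence is trivial. We have $G=M\phi(G)$, and $\phi(G)$ contains $f(q)M$, which has countable index in the $\sigma$-compact group $M$. Thus $\phi(G)$ is a $\sigma$-compact subgroup of countable index. By Baire's theorem it is open, and the open mapping theorem finishes the proof.
\end{proof}

\begin{prop}\label{hnn}
Let $(G,M)$ be a pair with quotient $Q$, and let $q\in Q$. Let $f$ be an admissible polynomial such that $f(q)$ is injective and open on $M$. There is a pair $(G',M')$ with quotient $Q\times\langle s\rangle\simeq Q\times\Z$, such that:
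\begin{enumerate}
\item $G$ is an open subgroup of $G'$;
\item $M'$ is an ascending union of open $Q$-submodules isomorphic to $M$;
\item $s-f(q)$ annihilates $M'$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\phi$ be given by Lemma \ref{endo}, and let $L$ be the direct limit of the sequence $G\to G\to\cdots$ in which every map is $\phi$. Each term is an open subgroup of the next one. So $L$ is an LC group containing $G$ as an open subgroup, and $\phi$ extends to a topological automorphism of $L$. Let $G'=L\rtimes\langle s\rangle$ be the corresponding semidirect product. Then $L=\bigcup_{n\ge0}s^{-n}Gs^n$, so $G'$ is generated by $G$ and $s$, and is compactly generated.

Since $\phi$ induces the identity on $Q$, the projection $G\to Q$ extends to a continuous, $\phi$-invariant homomorphism $L\to Q$. Its kernel is
\[M'=\bigcup_{n\ge0}s^{-n}Ms^n.\]
This is a closed abelian normal subgroup of $G'$, with quotient $Q\times\langle s\rangle$. Moreover $M=G\cap M'$ is open in $M'$. The actions of $s$ and $Q$ on $M'$ commute. Hence each term of the union is an open $Q$-submodule isomorphic to $M$, and the relation $s=f(q)$, which holds on $M$, holds on each term.
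\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Start with $(G_0,M_0)=(G,\overline{[G,G]})$, and let $q_1,\dots,q_d$ be a basis of a cocompact lattice in its quotient $Q$. The largest compact submodule of $M_0$ is a closed subgroup of $\Ell(G)$, so it is a real or $p$-adic Lie group. By Proposition \ref{poly}, there are admissible polynomials $f_i$ such that each $f_i(q_i)$ is injective and open on $M_0$.

We define pairs $(G_i,M_i)$, with quotients $Q_i=Q\times\langle s_1,\dots,s_i\rangle$, by applying Proposition \ref{hnn} to $(G_{i-1},M_{i-1})$, $q_i$ and $f_i$. By the second assertion of that proposition, if an element of $\Z[Q_{i-1}]$ is injective and open on $M_{i-1}$, then it is so on $M_i$. Hence the construction can be carried out for all $i\le d$. For the same reason, an element of $\Z[Q_{i-1}]$ that annihilates $M_{i-1}$ annihilates $M_i$.

Thus $G$ is open in the metabelian group $G_d$, and $M_d$ is annihilated by $s_i-f_i(q_i)$ for every $i$. By Lemma \ref{triangle}, $G_d$ is compactly presented.
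\end{proof}

\section{Two counterexamples}\label{s-counter}

\subsection{Open overgroups}

Both examples rely on the following lemma. Its last assertion uses the determinant argument of \cite[Proposition 2.1]{BS}.

\begin{lem}\label{over}
Let $G$ be an open subgroup of a compactly generated metabelian LC group $H$, and let $t\in G$. Let $U$ be an open subgroup of $G$, contained in $[G,G]$ and normalized by $t$. Suppose that $U$ has no proper open subgroup normalized by $t$. Write $N=[H,H]$ and $B=H/N$. Then:
\begin{enumerate}
\item $(H,N)$ is a pair with discrete quotient $B$, and $U$ is a $B$-submodule of $N$;
\item if $\chi:B\to\R$ is a nonzero homomorphism and $N$ is compactly generated over $B_\chi$, there is $r\in\Z[B]$ supported in $\{\chi>0\}$ such that $(1-r)N\subseteq U$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The abelian group $N$ contains $U$, so it is open, and hence closed. Let $b\in B$. The actions of $b$ and $t$ on $N$ commute, so $U\cap bU$ is an open subgroup of $U$ normalized by $t$. Thus $U\subseteq bU$. As this also holds for $b^{-1}$, we have $bU=U$.

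(2) The discrete module $N/U$ is generated over $\Z[B_\chi]$ by finitely many elements $v_1,\dots,v_n$. Choose $b\in B$ with $\chi(b)>0$, and write $b^{-1}v_i=\sum_jr_{ij}v_j$ with $r_{ij}\in\Z[B_\chi]$. The determinant of the matrix $I_n-(br_{ij})$ annihilates $N/U$, and has the form $1-r$ with $r\in b\Z[B_\chi]$.
\end{proof}

From now on we fix a prime $p$, and write $R=\F_p[t^{\pm1}]$ and $Q=\langle t\rangle\times\langle c\rangle$, where $t$ has infinite order and $c$ has order $p$. Suppose that $\lambda:\Z[B]\to R$ is a ring homomorphism, with $B$ an abelian group. Each $\lambda(b)$, $b\in B$, is a unit, so there is a homomorphism $\chi:B\to\Z$ with
\begin{equation}\label{degree}
\lambda(b)\in\F_p^\times\, t^{\chi(b)}.
\end{equation}
We call $\chi$ the {\bf degree} of $\lambda$. If $r$ is supported in $\{\chi>0\}$, then $\lambda(r)\in t\F_p[t]$. If it is supported in $\{\chi<0\}$, then $\lambda(r)\in t^{-1}\F_p[t^{-1}]$. In both cases $\lambda(r)\neq1$.

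\subsection{An example with a compact open normal subgroup}

Let $W=\F_p^\Z$ be the compact $R$-module of all formal series $\sum_{n\in\Z}w_nt^n$. It contains $R$ as a submodule. Give $R$ the discrete topology, and let $Q$ act on $R\times W$ by
\[t(a,w)=(ta,tw),\qquad c(a,w)=(a,w+a).\]
The group $G=(R\times W)\rtimes Q$ is compactly generated, totally disconnected and metabelian, and $W$ is a compact open normal subgroup. So Theorem \ref{counter} follows from the next proposition.

\begin{prop}\label{first}
No compactly presented metabelian LC group contains $G$ as an open subgroup.
\end{prop}
\begin{proof}
Suppose that $H$ is such a group. The Pontryagin dual of $W$ is a free $R$-module of rank one. This has three consequences: $t-1$ is surjective on $W$, so that $W\subseteq[G,G]$; the group $W$ has no proper open $t$-invariant subgroup; and every topological automorphism of $W$ commuting with $t$ is the multiplication by a unit of $R$.

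So Lemma \ref{over} applies with $U=W$, and $B$ acts on $W$ through a ring homomorphism $\lambda:\Z[B]\to R$. Its degree $\chi$ is nonzero, since it takes the value $1$ on the image of $t$. By Theorem \ref{criterion}, $N$ is compactly generated over $B_\chi$ or $B_{-\chi}$. Hence there is $r\in\Z[B]$ with $(1-r)N\subseteq W$ and $\lambda(r)\neq1$.

The element $v=(t-1,0)$ is a commutator in $G$, so it belongs to $N$. We have $(1-r)v\in W$, and $c$ acts trivially on $W$. Since the actions of $c$ and $r$ on $N$ commute,
\[0=(c-1)(1-r)v=(1-r)(c-1)v=\big(0,\;(1-\lambda(r))(t-1)\big).\]
This is impossible, because $R$ is a domain and embeds into $W$.
\end{proof}

\subsection{An example with no discrete quotient module}

In the previous example, the obstruction comes from the discrete quotient of the module. It can also come from its contractable part. Let
\[K_+=\F_p\lp t\rp,\qquad K_-=\F_p\lp t^{-1}\rp,\qquad A=K_+\times K_-.\]
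The diagonal copy of $R$ is a cocompact lattice in $A$. Let $W'=A/R$, write $a\mapsto\bar a$ for the projection, and let $Q$ act on $M=A\times W'$ by
\[t(a,w)=(ta,tw),\qquad c(a,w)=(a,w+\bar a).\]
The group $G'=M\rtimes Q$ is compactly generated, totally disconnected and metabelian.

\begin{prop}\label{second}
No compactly presented metabelian LC group contains $G'$ as an open subgroup.
\end{prop}
\begin{proof}
Suppose that $H$ is such a group. The map $t-1$ is surjective on $A$, hence on $M$, so $M\subseteq[G',G']$. Since $t^{\pm1}$ contracts $K_\pm$, the group $A$ has no proper open $t$-invariant subgroup. The same follows for its quotient $W'$, and then for $M$. So Lemma \ref{over} applies with $U=M$.

The action of $B$ on $M$ commutes with $c-1$, so it preserves the image $W'$ and the kernel $R\times W'$ of this map. Thus $B$ acts on $A=M/W'$, commuting with $t$ and preserving $R$. It acts on $R$ through a ring homomorphism $\lambda:\Z[B]\to R$, with nonzero degree $\chi$. For $b\in B$, the continuous endomorphism $b-\lambda(b)$ of $A$ vanishes on $R$. Its image is therefore a compact $t$-invariant subgroup of $A$, and hence is zero. So $B$ acts on $A$ through $\lambda$, and the projections $\pi_\pm:M\to K_\pm$ are $B$-equivariant.

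By Theorem \ref{criterion}, $N$ is compactly generated over $B_\chi$ or $B_{-\chi}$. By symmetry, assume the former, and let $r$ be given by Lemma \ref{over}. The map
\[N\to K_+,\qquad v\mapsto\pi_+((1-r)v)\]
is a continuous homomorphism of $B$-modules. On $M$ it equals $(1-\lambda(r))\pi_+$, so it is surjective. Hence $K_+$ is compactly generated over $B_\chi$. But by (\ref{degree}), $B_\chi$ preserves each of the proper subgroups $t^{-n}\F_p[\![t]\!]$, and every compact subset of $K_+$ is contained in one of them. This is a contradiction.
\end{proof}

\begin{rem}
Each of the groups $G$ and $G'$ has $d=1$. By Theorem \ref{closed}, a single doubling embeds it as a closed subgroup of a compactly presented metabelian group. Doubling replaces the compact submodule by its square, which has the automorphisms that were missing in the two proofs above.
\end{rem}

\end{document}
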